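\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{openQuestion}{Open Question}[section]
\numberwithin{equation}{section}

\newcommand{\0}{\emptyset}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\upto}{\mathbin{\upharpoonright}}
\newcommand{\leT}{\le_{\rm T}}
\newcommand{\geT}{\ge_{\rm T}}
\newcommand{\eps}{\varepsilon}

\title{The intrinsic density spectra of the Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astor proved that a Turing degree contains an infinite, co-infinite set with an intrinsic density exactly when it is high or computes a diagonally non-computable function. We determine which densities can occur. A high degree realizes precisely the densities computable from its jump. The non-empty sets of densities realized by non-high degrees are precisely the countable subsets of $[0,1]$ that contain $0$, are symmetric about $\frac12$, and have no finite subset that computes $\0''$ together with $\0'$.

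In particular, some non-high set of intrinsic density $\frac12$ computes no set of any other intermediate intrinsic density, and no Schnorr random set. This answers a question of Astor and a question of Beros, Khan, and Kjos-Hanssen.
\end{abstract}

\maketitle

\section{Introduction}

The approach to randomness begun by von Mises asks that limiting frequencies survive every admissible choice of a subsequence. It leads to notions much weaker than 1-randomness. Even so, a sequence that satisfies a weak notion might always \emph{compute} a random one, and ruling this out can be difficult. Ambos-Spies, Kjos-Hanssen, Lempp, and Slaman \cite{AKLS} did so for diagonally non-computable (DNC) functions, and Greenberg and Joseph Miller \cite{GM} for sequences of effective Hausdorff dimension~1.

Astor \cite{A15} introduced the following frequency notion.

\begin{defn}
A set $A\subseteq\omega$ has \emph{intrinsic density} $r$ if $\pi(A)$ has asymptotic density $r$ for every computable permutation $\pi$ of $\omega$.
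\end{defn}

It is equivalent to require that $f^{-1}(A)$ have density $r$ for every total computable injection $f$ \cite[Lemma~4.2 and Corollary~4.3]{A15}. We collect the densities available to an oracle into a single invariant of its degree.

\begin{defn}
The \emph{density spectrum} $\Sp(A)$ is the set of all $r\in[0,1]$ such that $A$ computes an infinite, co-infinite set of intrinsic density $r$.
\end{defn}

In these terms, the main theorem of \cite{A18} says when the spectrum is non-empty.

\begin{thm}[Astor \cite{A18}]\label{thm:astor}
If $A$ is high ($A'\geT\0''$) or computes a DNC function, then $0,1\in\Sp(A)$. Otherwise $\Sp(A)$ is empty.
\end{thm}

Astor went on to ask for the degrees of the sets with intermediate intrinsic density, and specifically whether each non-high set of intrinsic density $\frac12$ computes a 1-random set. Justin Miller \cite{JM} then proved that $r\in\Sp(r\oplus X)$ for all $r\in(0,1)$ and all 1-random $X$. He deduced that, for almost every $r$, some set of intrinsic density $r$ computes no set that is random for the $r$-Bernoulli measure. His construction starts from a 1-random set, and leaves open the case $r=\frac12$. In a related direction, Beros, Khan, and Kjos-Hanssen \cite{BKK} showed that arbitrarily slow-growing DNC functions can fail to compute an effectively bi-immune set, and left open whether every effectively bi-immune set computes a 1-random set.

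Our main result lists all possible spectra.

\begin{thm}\label{thm:main}
A set $S\subseteq[0,1]$ is the density spectrum of some set if and only if one of the following holds:
\begin{enumerate}
\item $S$ is empty;
\item $S=\{r\in[0,1]:r\leT Y\}$ for some $Y\geT\0''$;
\item $S$ is countable, contains $0$, is closed under $r\mapsto1-r$, and
\[\0''\not\leT\0'\oplus r_1\oplus\dots\oplus r_k\qquad\text{for all }r_1,\dots,r_k\in S.\]
\end{enumerate}
The spectrum of $A$ is of type (2) exactly when $A$ is high, and then we can take $Y=A'$. Every $S$ of type (3) is the spectrum of a set that computes no Schnorr random set.
\end{thm}

Thus, among the non-high degrees, complementation is the only general way to obtain a new intermediate density from old ones. Taking $S=\{0,\frac12,1\}$ gives negative answers to both of the questions about 1-random sets.

In Section~\ref{sec:degrees}, we compute the spectra of the high degrees and, for each $r$, describe the degrees of the sets of intrinsic density $r$. Section~\ref{sec:finite} contains the probabilistic part of the proof. It shows that, for a suitable class of distributions on strings, the probability of an event can be changed at little cost unless the event is essentially trivial or given by one bit. In Section~\ref{sec:generic}, we force with these distributions to realize every spectrum of type (3). We also determine, for all reals $r$ and $s$, whether a set of intrinsic density $r$ must compute one of intrinsic density $s$.

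For background on computability and randomness, see \cite{DH}. Sets are identified with binary sequences, and reals with their binary expansions. For finite non-empty $F$, let $\rho_F(A)=|A\cap F|/|F|$. We write $\tau\sqsupseteq\sigma$ when the string $\tau$ extends $\sigma$. A set $D$ of strings is \emph{open} if it is closed under extension. A sequence \emph{meets} $D$ if it has an initial segment in $D$, and \emph{misses} $D$ otherwise. \emph{Column} $j$ of $\omega$ consists of the positions $\langle j,n\rangle$. Finally, $x^+=\max(x,0)$.

\section{Intermediate densities in the Turing degrees}\label{sec:degrees}

It is convenient to replace injections by sequences of finite samples, since these can be allowed to be partial.

\begin{defn}
A \emph{sampling sequence} is a partial computable map $n\mapsto F_n$ whose values are (canonical indices of) finite sets with $|F_n|=2^n$. A set $A$ has \emph{effective density} $r$ if $\rho_{F_n}(A)\to r$ along the domain of every sampling sequence with infinite domain.
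\end{defn}

The second part of the next proposition uses non-highness to make a partial test total, as in \cite{NST,KMS}.

\begin{prop}\label{prop:effective}
A set $A$ has intrinsic density $r$ if and only if $\rho_{F_n}(A)\to r$ for every total sampling sequence. If $A$ is not high, this holds if and only if $A$ has effective density $r$.
\end{prop}
\begin{proof}
Let $A$ have intrinsic density $r$, let $(F_n)$ be total, and fix $i<K$. Listing $F_i,F_{i+K},F_{i+2K},\dots$ in turn, without repetitions, gives a computable injection. For $n\equiv i\pmod K$, the sets listed before $F_n$ have at most $2^{n+1-K}$ elements in all. Hence $\limsup_n|\rho_{F_n}(A)-r|\le2^{1-K}$, and $K$ is arbitrary.

Conversely, fix a computable injection $f$ and a number $K$. For each $i<2^{K+1}$, the sets $F^i_n=f([i2^n,(i+1)2^n))$ form a total sampling sequence. If $2^{n+K}\le N<2^{n+K+1}$, then $f([0,N))$ is a disjoint union of some of the $F^i_n$ and at most $2^{-K}N$ further points. So $\limsup_N|\rho_{f([0,N))}(A)-r|\le2^{-K}$.

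Finally, suppose that $A$ is not high and does not have effective density $r$. After complementing if necessary, we have a sampling sequence and a rational $q>r$ with $\rho_{F_n}(A)>q$ infinitely often. Let $g(m)$ be the least $s$ such that, for some $n\in[m,s]$, the set $F_n$ is defined within $s$ steps and $\rho_{F_n}(A)>q$. Since $g\leT A$, Martin's domination theorem \cite{Martin} gives an increasing computable $h$ with $h(m)\ge g(m)$ infinitely often. Put $F'_n=F_n$ if $F_n$ is defined within $h(n)$ steps, and $F'_n=[0,2^n)$ otherwise. This sampling sequence is total, and $\rho_{F'_n}(A)>q$ infinitely often.
\end{proof}

We next extend Miller's theorem from \cite{JM}, weakening 1-randomness to Schnorr randomness and computability of the density to limit computability.

\begin{prop}\label{prop:random}
For every $A$, we have $\Sp(A)\subseteq\{r\in[0,1]:r\leT A'\}$. Equality holds if $A$ computes a Schnorr random set, and in particular if $A$ is high.
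\end{prop}
\begin{proof}
The density of an $A$-computable set is the limit of an $A$-computable sequence of rationals, and such limits are exactly the $A'$-computable reals.

Let $R\leT A$ be Schnorr random. Cut $R$ into consecutive blocks of lengths $1,2,\dots$, and read block $x$ as a dyadic rational $U_x\in[0,1)$. For rational $q\in[0,1]$, let $R_q=\{x:U_x<q\}$. Under the uniform measure, the events $x\in R_q$ are independent and have probabilities within $2^{-x}$ of $q$. Fix a total sampling sequence and a rational $\eps>0$. The mean of $\rho_{F_n}(R_q)$ tends to $q$, and by Chebyshev's inequality a deviation from the mean of more than $\eps$ has probability at most $2^{-n}\eps^{-2}$. These deviations form a computable sequence of clopen events whose measures have a computable finite sum. A Schnorr random set lies in only finitely many events of such a sequence \cite[Section~7.1]{DH}. Thus $R_q$ has intrinsic density $q$.

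Now let $r\in(0,1)$ be the limit of an $A$-computable sequence of rationals $q_x$. Whenever $q<r<q'$, the set $\{x:U_x<q_x\}$ lies between $R_q$ and $R_{q'}$ up to finite differences, so it has intrinsic density $r$. Theorem~\ref{thm:astor} then supplies the densities $0$ and $1$. Lastly, every high degree contains a Schnorr random set \cite{NST}.
\end{proof}

These propositions give a version of Astor's dichotomy for each density.

\begin{cor}\label{cor:degrees}
Let $r\in[0,1]$. A degree $\mathbf a$ contains an infinite, co-infinite set of intrinsic density $r$ if and only if either $\mathbf a'$ computes $r\oplus\0''$, or $\mathbf a$ computes an infinite, co-infinite set of effective density $r$.
\end{cor}
\begin{proof}
Let $A\in\mathbf a$. By Propositions~\ref{prop:effective} and~\ref{prop:random}, the stated disjunction is equivalent to $r\in\Sp(A)$. It remains to move a witness $G\leT A$ into the degree $\mathbf a$. By Theorem~\ref{thm:astor}, $G$ computes an infinite set $H$ of intrinsic density $0$. Let $G_1$ agree with $G$ off $H$ and copy $A$ along $H$. Then $G_1$ has intrinsic density $r$. So does $G\oplus G_1$, as we see by separating the even and odd values of an injection. Clearly $G\oplus G_1\equiv_{\rm T}A$.
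\end{proof}

Corollary~\ref{cor:degrees} does not by itself say how its second alternative depends on $r$, or how it compares with computing a random set. The rest of the paper settles these points.

\section{Intermediate densities in finite probability spaces}\label{sec:finite}

We need distributions on strings that obey the law of large numbers on every set of positions, but leave room to bias nearly any other event. The idea of biasing an event by a bounded change of measure goes back to Santha and Vazirani \cite{SV}. Here we must also control the bias of each individual bit.

We compare bounded random variables in the increasing convex order. That is, $U\preceq U'$ means that $\E\phi(U)\le\E\phi(U')$ for every non-decreasing convex $\phi$. It suffices to test the functions $\phi(x)=(x+y)^+$. This order is transitive, and is preserved by multiplying both sides by a positive constant or adding an independent variable to both sides. Moreover,
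\begin{equation}\label{eq:scale}
\lambda W\preceq\lambda'W\qquad\text{if }\E W=0\text{ and }0\le\lambda\le\lambda',
\end{equation}
since $\lambda\mapsto\E\phi(\lambda W)$ is convex and, by Jensen's inequality, minimal at $0$.

\begin{defn}
A \emph{profile} is a finite sequence $t=(r_j,\eta_j)_{j<k}$ of \emph{targets} $r_j\in(0,1)$ and rational \emph{tolerances} $\eta_j>0$. It is \emph{rational} if its targets are. A \emph{refinement} of $t$ is obtained by possibly decreasing tolerances and appending further pairs. A position $i$ in a column $j<k$ is \emph{constrained}, and we write $r(i)=r_j$ and $\eta(i)=\eta_j$.
\end{defn}

\begin{defn}
A \emph{move at $\sigma$} is a rational-valued probability distribution $\nu$ on the extensions of $\sigma$ of some fixed length $\ell\ge|\sigma|$. Its \emph{new} positions are those in $[|\sigma|,\ell)$. Given a profile $t$ and a real vector $a$ indexed by the constrained new positions, put
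\[
\|a\|=\sum_i\eta(i)|a_i|,\qquad Z_a=\sum_ia_i\bigl(X(i)-r(i)\bigr),\qquad W_a=\sum_ia_i\bigl(Y_i-r(i)\bigr).
\]
Here $X$ has distribution $\nu$, and the $Y_i$ are independent bits with means $r(i)$. For $C\ge1$, let $\M(C,t)$ be the class of moves such that, for every $a$,
\begin{equation}\label{eq:move}
C^{-1}W_a-C\|a\|\ \preceq\ Z_a\ \preceq\ CW_a+C\|a\|.
\end{equation}
\end{defn}

Note that \eqref{eq:move} gives $|\E Z_a|\le C\|a\|$. Given a move $\nu$, and moves $\nu_\tau$ of a common length at the strings $\tau$ in its support, their \emph{composition} is the move $\sum_\tau\nu(\tau)\nu_\tau$. For $q,r\in(0,1)$, let
\[\kappa(q,r)=|q-r|/\min(q,1-q,r,1-r).\]

\begin{lem}\label{lem:moves}
Let $t=(r_j,\eta_j)_{j<k}$ be a profile and $C\ge1$.
\begin{enumerate}
\item If $1\le C'\le C$ and $t'$ refines $t$, then $\M(C',t')\subseteq\M(C,t)$.
\item $\M(C,t)$ is closed under composition.
\item If $u=(q_j,\zeta_j)_{j<k}$ is a profile with $\zeta_j+2\kappa(q_j,r_j)\le\eta_j$ for all $j$, then $\M(C,u)\subseteq\M(C,t)$.
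\item $\M(C,t)$ contains moves of every length $\ell\ge|\sigma|$ at every $\sigma$, and we can choose them so that the largest probability of a string tends to $0$ as $\ell\to\infty$.
\item If $C$ and $t$ are rational, then $\M(C,t)$ is decidable, uniformly in $C$ and $t$.
\item Let $C\le2$ and $\nu\in\M(C,t)$. If $a$ has at most $N$ non-zero entries, all equal to $\pm1$ and all in column $j$, then for $\eps>0$,
\[\nu\bigl(Z_a>(\eps+2\eta_j)N\bigr)\le\exp(-\eps^2N/2).\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{eq:scale}. For (2), split $a$ into its parts $a'$ and $a''$ on the positions of the first and second steps. Conditioning on the first step gives $Z_a\preceq Z_{a'}+CW_{a''}+C\|a''\|$, with $W_{a''}$ independent of $Z_{a'}$. Now apply \eqref{eq:move} to $Z_{a'}$. The lower bound is proved in the same way.

For (3), let $P_q$ be a bit of mean $q$, minus $q$, and write $\kappa=\kappa(q,r)$. We have $\E(P_q+y)^+=\max(0,q(1-q+y),y)$, where the middle term is needed only for $q-1\le y\le q$. For these $y$,
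\[q(1-q+y)-r(1-r+y)=(q-r)(1+y-q-r)\le|q-r|\le r\kappa.\]
Hence $P_q\preceq P_r+\kappa$. Since $-P_q$ is distributed as $P_{1-q}$, we get $xP_q\preceq xP_r+\kappa|x|$ for all real $x$, and the same with $q$ and $r$ exchanged. Put $K=\sum_i\kappa(q(i),r(i))|a_i|$. With superscripts indicating the profile, independence gives $W^t_a-K\preceq W^u_a\preceq W^t_a+K$. Also $|Z^t_a-Z^u_a|\le K$. As $C\|a\|^u+(C+1)K\le C\|a\|^t$, the inclusion follows.

For (4), take independent bits, with a rational mean $q_j$ close to $r_j$ in each column $j<k$ and with mean $\frac12$ elsewhere, and apply (3). For (5), condition \eqref{eq:move} with the test functions $(x+y)^+$ is a first-order statement about the ordered field of reals with rational parameters, so Tarski's decision procedure applies. For (6), the upper bound in \eqref{eq:move} and Hoeffding's lemma give $\E\exp(\eps Z_a)\le\exp(2\eps\eta_jN+\eps^2N/2)$. Now use Markov's inequality.
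\end{proof}

By (2) and (4), a move in $\M(C,t)$ can be \emph{padded} to any greater length within $\M(C,t)$. Padding does not decrease the probability of an open set.

Any increase in $C$ permits reweightings of a fixed size, regardless of the profile or the length of the move.

\begin{lem}\label{lem:tilt}
Let $1\le d<c\le2$, and let $\delta\in(0,1)$ satisfy $(d+3\delta)/(1-\delta)\le c$. Suppose that $\nu\in\M(d,t)$, and that $f$ is a rational-valued function with $|f|\le\delta$, $\E_\nu f=0$, and $|\E_\nu fX(i)|\le\delta\eta(i)$ for each constrained new position $i$. Then $\nu'=(1+f)\nu$ belongs to $\M(c,t)$.
\end{lem}
\begin{proof}
Put $\theta=1-\delta$. Fix $a$, and write $Z$ and $Z'$ for $Z_a$ under $\nu$ and $\nu'$. We have $\nu'=\theta\nu+\delta\nu''$ for some probability distribution $\nu''$. For convex $\phi$,
\[\E\phi(Z')\ge\theta\,\E\phi(Z)+\delta\,\phi(\E_{\nu''}Z_a)\ge\E\phi\bigl(\theta Z+\E Z'-\theta\,\E Z\bigr).\]
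Since $\nu\ge\theta\nu'$, the resulting inequality also holds with $Z$ and $Z'$ exchanged. Now $|\E Z|\le2\|a\|$ and $|\E Z'-\E Z|\le\delta\|a\|$, so $|\E Z'-\theta\,\E Z|$ and $|\E Z-\theta\,\E Z'|$ are at most $3\delta\|a\|$. Therefore
\[\theta Z-3\delta\|a\|\ \preceq\ Z'\ \preceq\ \theta^{-1}\bigl(Z+3\delta\|a\|\bigr).\]
Combine this with \eqref{eq:move} for $\nu$ and with \eqref{eq:scale}.
\end{proof}

We can now identify the probabilities that resist reweighting. The proof shows that a resistant event is approximately an affine function of the bits. It then shows, in the spirit of the theorem of Friedgut, Kalai, and Naor \cite{FKN} for independent bits, that such an event depends on only one bit. An inequality $\nu'\le2\nu$ between moves is meant pointwise, for moves of the same length at the same string.

\begin{thm}\label{thm:rigid}
Let $1\le d<c\le1.1$ and $s\in(0,1)$. Let $t_0,t_1,\dots$ be profiles of unbounded length, each refining the previous one. Write $r_j$ for the target and $\bar\eta_j$ for the limiting tolerance of column $j$. For all large $n$, let $\nu_n\in\M(d,t_n)$, and let $E_n$ be an event for $\nu_n$. Suppose that for each $\eps>0$ there is a $k$ such that, for all large $n$,
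\begin{equation}\label{eq:resist}
|\nu'(E_n)-s|\le\eps\qquad\text{whenever }\nu'\in\M(c,t_k)\text{ and }\nu'\le2\nu_n.
\end{equation}
Then $s\in\{r_j,1-r_j\}$ for some $j$ with $\bar\eta_j=0$.
\end{thm}
\begin{proof}
Fix a non-principal ultrafilter $\U$ on $\omega$. Let $\Omega$ be the ultraproduct of the finite probability spaces of the $\nu_n$, with its Loeb measure \cite{Loeb}. We use two standard facts about $\Omega$. Expectation commutes with $\U$-limits of uniformly bounded sequences of functions. Also, each measurable $f\colon\Omega\to[-1,1]$ is almost everywhere the $\U$-limit of functions $f_n$ with values in $[-1,1]$, which we may take to be rational.

Let $g$ be the limit of the indicators of the $E_n$. Taking $\nu'=\nu_n$ in \eqref{eq:resist} shows that $\E g=s$. A \emph{coordinate} is the $\U$-class $i$ of a sequence $(i_n)$ such that, for some fixed $j$ and $\U$-most $n$, $i_n$ is a new position of $\nu_n$ in column $j$. It determines a bit $X(i)$ on $\Omega$, and we put $r(i)=r_j$ and $\eta(i)=\bar\eta_j$. For finitely supported vectors $a$ on the coordinates, define $\|a\|$, $Z_a$, and $W_a$ as before. Passing to the limit in \eqref{eq:move} gives
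\begin{equation}\label{eq:limit}
d^{-1}W_a-d\|a\|\preceq Z_a\preceq dW_a+d\|a\|.
\end{equation}
Testing this with $x^+$, for both $a$ and $-a$, we obtain
\begin{equation}\label{eq:L1}
\E|W_a|\le d\,\E|Z_a|+2d^2\|a\|,\qquad\E|Z_a|\le d\,\E|W_a|+2d\|a\|.
\end{equation}

\emph{Step 1: $g$ is a limit of affine functions.} Consider the seminorm
\[\Delta(h)=\inf_{a,\ y\in\mathbb R}\bigl(\E|h-y-Z_a|+\|a\|\bigr)\]
on $L^1(\Omega)$. It satisfies $\Delta(h)\le\E|h|$, $\Delta(1)=0$, and $\Delta(X(i))\le\eta(i)$. By the Hahn--Banach theorem, there is a measurable $f$ with
\[|f|\le1,\qquad\E f=0,\qquad|\E fX(i)|\le\eta(i)\text{ for all }i,\qquad\E fg=\Delta(g).\]
Represent $f$ by $(f_n)$ as above. Take a rational $\delta$ as in Lemma~\ref{lem:tilt}, and put $f'_n=\frac\delta2(f_n-\E_{\nu_n}f_n)$.

Fix $k$. We claim that, for $\U$-most $n$, Lemma~\ref{lem:tilt} applies to $\nu_n$, $f'_n$, and $t_k$. Otherwise, since $t_k$ has finitely many columns, there is a single column $j$, with tolerance $\eta$ in $t_k$, which for $\U$-most $n$ contains a new position $i_n$ with $|\E_{\nu_n}f'_nX(i_n)|>\delta\eta$. The corresponding coordinate has $|\E fX(i)|\ge2\eta>\bar\eta_j$, a contradiction.

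So for $\U$-most $n$, the move $(1+f'_n)\nu_n$ lies in $\M(c,t_k)$, and it is at most $2\nu_n$. The probability that it gives to $E_n$ has $\U$-limit $s+\frac\delta2\Delta(g)$. Since this holds for every $k$, hypothesis \eqref{eq:resist} forces $\Delta(g)=0$. Using $|\E Z_a|\le d\|a\|$ to identify the constant terms, we obtain vectors $a^m$ with
\[\|a^m\|\to0\qquad\text{and}\qquad Z_{a^m}\to g-s\text{ in }L^1.\]

\emph{Step 2: $g$ is a uniformly convergent sum.} Number the countably many coordinates used by the $a^m$ as $0,1,\dots$. By \eqref{eq:L1}, the $W_{a^m}$ form a Cauchy sequence in $L^1$ of the product space of the $Y_i$. Call the limit $W$. Taking conditional expectations given $Y_i$ shows that $a^m_i$ converges to some $a_i$. Since $\|a^m\|\to0$, we have $a_i=0$ whenever $\eta(i)>0$.

Let $a\upto h$ be the restriction of $a=(a_i)$ to the first $h$ coordinates, so that $\|a\upto h\|=0$. Then $W_{a\upto h}=\E(W\mid Y_0,\dots,Y_{h-1})$, which tends to $W$ in $L^1$. Applying \eqref{eq:L1} to $a^m-(a\upto h)$ and letting $m\to\infty$, we see that $Z_{a\upto h}\to g-s$ in $L^1$.

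Test the left side of \eqref{eq:limit} for $a^m$ with $(x-(1-s))^+$, and for $-a^m$ with $(x-s)^+$. Since $-s\le g-s\le1-s$, the limit gives $-ds\le W\le d(1-s)$ almost surely. The conditional expectations $W_{a\upto h}$ satisfy the same bounds.

Wherever $a_i<0$, replace $X(i),Y_i,r(i),a_i$ by $1-X(i),1-Y_i,1-r(i),-a_i$. This changes neither $Z_{a\upto h}$ nor $W_{a\upto h}$, and now all $a_i\ge0$. The extreme values of $W_{a\upto h}$ then show that
\begin{equation}\label{eq:range}
\sum_ia_ir(i)\le ds,\qquad\sum_ia_i(1-r(i))\le d(1-s).
\end{equation}
Hence $\alpha=\sum_ia_i\le d$, and $g-s=\sum_ia_i(X(i)-r(i))$ almost surely, with uniform convergence. As $g$ takes both values $0$ and $1$ with positive probability, $\alpha\ge1$.

\emph{Step 3: $g$ is one bit.} Let $a_{i_*}$ be the largest coefficient. Test the right side of \eqref{eq:limit} for $\pm(a\upto h)$ with $(x^+)^2$, add the results, and let $h\to\infty$. Then use the concavity of $x(1-x)$, followed by \eqref{eq:range}:
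\begin{align*}
s(1-s)&\le d^2\sum_ia_i^2r(i)(1-r(i))\\
&\le\frac{d^2a_{i_*}}{\alpha}\Bigl(\sum_ia_ir(i)\Bigr)\Bigl(\sum_ia_i(1-r(i))\Bigr)\le d^4a_{i_*}s(1-s).
\end{align*}
Thus $a_{i_*}\ge d^{-4}>\frac23$. The integer-valued variable $g-X(i_*)$ lies almost surely in an interval of length
\[|1-a_{i_*}|+\alpha-a_{i_*}=\max(\alpha-1,\ 1+\alpha-2a_{i_*})<1,\]
so it is almost surely constant. Since $\eta(i_*)=0$, its mean is $s-r(i_*)$, which lies in $(-1,1)$. Therefore $s=r(i_*)$. Undoing the possible complementation gives the theorem.
\end{proof}

\section{Intermediate densities in generic sets}\label{sec:generic}

Fix a set $S$ of type (3). We will build a set $A$ with $\Sp(A)=S$. As in bushy tree forcing \cite{AKLS,GM,KM}, a condition has a stem and a small set of forbidden strings. We measure smallness by the value of a gambling problem in the sense of Dubins and Savage \cite{DS}.

Let $\M=\M(C,t)$. An \emph{$\M$-supermartingale} is a non-negative function $V$ on strings such that $\E_\nu V\le V(\sigma)$ for every $\sigma$ and every $\nu\in\M$ at $\sigma$. Given a set $B$ of strings, not necessarily open, let $V^0$ be its indicator function, and let $V^{n+1}(\sigma)$ be the supremum of $\E_\nu V^n$ over the moves $\nu\in\M$ at $\sigma$. These functions increase with $n$, because the move of length $|\sigma|$ is allowed. Denote their limit by $V_\M(B\mid\sigma)$ or $V_{C,t}(B\mid\sigma)$. It lies in $[0,1]$.

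\begin{lem}\label{lem:value}
Write $V=V_\M$.
\begin{enumerate}
\item On the extensions of any string, $V(B\mid\cdot)$ is the least $\M$-supermartingale that is at least $1$ on $B$. It is monotone in $B$ and $\M$, and subadditive in $B$.
\item If $B$ is open, then $V(B\mid\sigma)$ is the supremum of $\nu(B)$ over $\nu\in\M$ at $\sigma$.
\item If $V(B\mid\sigma)<1$, then $\inf_{\tau\sqsupseteq\sigma}V(B\mid\tau)=0$.
\item If $V(B\mid\sigma)<1=V(B\cup D\mid\sigma)$, then $V(B\mid\tau)<1$ for some $\tau\sqsupseteq\sigma$ in $D$.
\item For c.e.\ $B$ and rational $C$ and $t$, the real $V_{C,t}(B\mid\sigma)$ is left-c.e., uniformly in all the data.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (5) follow by induction on $n$ and passage to the limit. For (2), padding and composition show that $V^1$ is already a supermartingale. For (3), let $\alpha<1$ be the infimum. By (1), $V(B\mid\tau)\le(V(B\mid\tau)-\alpha)/(1-\alpha)$ for all $\tau\sqsupseteq\sigma$, and taking infima gives $\alpha=0$. If (4) failed, then $V(B\mid\cdot)$ would equal $1$ at all extensions of $\sigma$ in $B\cup D$, contradicting (1).
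\end{proof}

A profile is \emph{admissible} if its targets lie in $S\cup\mathbb Q$. A column is \emph{live} if its target is in $S$, and \emph{frozen} otherwise. An \emph{extension} of an admissible profile is an admissible refinement that keeps the tolerances of the frozen columns. The live columns will supply the densities in $S$. Allowing frozen columns lets us search through extensions without an enumeration of $S$, which might compute $\0''$.

For admissible $t$, let $t^-$ be obtained by halving the live tolerances. Let $t^*$ be a rational profile obtained by replacing each live pair $(r_j,\eta_j)$ by $(q_j,\frac34\eta_j)$, where $2\kappa(q_j,r_j)\le\frac14\eta_j$. By Lemma~\ref{lem:moves}(3),
\begin{equation}\label{eq:sandwich}
\M(C,t^-)\subseteq\M(C,t^*)\subseteq\M(C,t)\qquad\text{for all }C\ge1.
\end{equation}

\begin{defn}
A \emph{condition} is a tuple $p=(\sigma,B,c,C,t)$ consisting of a string $\sigma$ (the \emph{stem}), a c.e.\ set $B$ of strings, rationals $1\le c<C\le1.1$, and an admissible profile $t$, such that $V_{C,t}(B\mid\sigma)<1$. A condition $(\sigma',B',c',C',t')$ \emph{extends} $p$ if $\sigma'\sqsupseteq\sigma$, $B'\supseteq B$, $[c',C']\subseteq[c,C]$, and $t'$ extends $t$.
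\end{defn}

We will name countably many dense sets of conditions in the proofs below. Given a list of them, we build a sequence of conditions $p_n=(\sigma_n,B_n,c_n,C_n,t_n)$, each extending the previous one, and set $A=\bigcup_n\sigma_n$.

Start with the empty stem, $c_0=1$, $C_0=1.1$, and the one-column profile $(\frac12,\frac1{16})$. Let $B_0$ consist of the strings in which, for some $m\ge m_0$, the first $m$ bits of column $0$ are defined and form the string coded by $\varphi_m(m)$. By Lemma~\ref{lem:moves}(6) with $\eps=\frac14$ and Lemma~\ref{lem:value}(2), the value of $B_0$ at the empty string is at most $\sum_{m\ge m_0}\exp(-m/32)$. Choose $m_0$ to make this less than $\frac12$.

Given $p_n$, use Lemma~\ref{lem:value}(3) to find $\tau\sqsupseteq\sigma_n$ with $V_{C_n,t_n}(B_n\mid\tau)<2^{-n-1}$. The set
\[B'=\{\xi:V_{C_n,t_n^*}(B_n\mid\xi)>2^{-n-1}\}\]
is c.e.\ and contains $B_n$. By \eqref{eq:sandwich}, the supermartingale $2^{n+1}V_{C_n,t_n^*}(B_n\mid\cdot)$ shows that $(\tau,B',c_n,C_n,t_n^-)$ is a condition. Extend it into the $n$-th dense set, and then extend the stem to bring the value below $\frac12$. The result is $p_{n+1}$. For all $n$, we have arranged that
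\begin{equation}\label{eq:lock}
V_{C_n,t_n}(B_n\mid\sigma_n)<\tfrac12,\qquad V_{C_n,t_n^*}(B_n\mid\xi)\le2^{-n}\text{ for }\xi\notin B_{n+1},
\end{equation}
and that $\M(C,t_{n+1})\subseteq\M(C,t_n^*)$ for every $C$. Since $\sigma_m\notin B_n$ for $m\ge n$, the set $A$ misses every open subset of every $B_n$.

\begin{prop}\label{prop:contains}
For a suitable list of dense sets, the stems and profiles have unbounded length, the tolerance of each live column tends to $0$, the real $0.A$ is not in $S$, and $S\subseteq\Sp(A)$.
\end{prop}
\begin{proof}
Extending the profile of a condition gives a condition. So we can lengthen the profile, give each $r\in S\cap(0,1)$ a column, and shrink the live tolerances. Under any move in $\M(C,t)$ at $\sigma$, the strings of value less than $1$ have probability at least $1-V_{C,t}(B\mid\sigma)$. By Lemma~\ref{lem:moves}(4), we can therefore lengthen the stem and make it disagree with any given sequence. Do this for each binary expansion of each member of $S$.

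Since $A$ misses $B_0$, it computes a DNC function, and $0,1\in\Sp(A)$ by Theorem~\ref{thm:astor}. Now fix a condition, a live column $j$, a computable injection $f$, and a rational $\eps>0$. We may assume $\eta_j\le\eps$. Choose a rational $q$ within $\eps$ of $r_j$. Let $D_N$ be the open set of strings that are defined at the positions $\langle j,f(x)\rangle$ for $x<N$, and whose frequency of ones there differs from $q$ by more than $5\eps$. If $N\ge|\sigma|/\eps$, an extension of $\sigma$ in $D_N$ has $|Z_a|>3\eps N$, where $a$ is the indicator of the new positions among these. Hence
\[V_{C,t}\Bigl(\bigcup_{N\ge N_0}D_N\Bigm|\sigma\Bigr)\le\sum_{N\ge N_0}2\exp(-\eps^2N/2)\]
for large $N_0$. If $N_0$ is large enough, we can add this c.e.\ union to $B$ and still have a condition. Doing so for all $f$ and $\eps$ gives column $j$ of $A$ intrinsic density $r_j$.
\end{proof}

We next control the $\Sigma^0_2$ facts about $A$, following the general method of second-jump control \cite{CJS,MP}. Let $(D_m)$ be a uniformly c.e.\ sequence of open sets. A condition $(\sigma,B,c,C,t)$ \emph{avoids} $(D_m)$ if $D_m\subseteq B$ for some $m$. It \emph{secures} $(D_m)$ if there is a rational $d\in[1,c)$ such that
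\[V_{d,t'}(B\cup D_m\mid\tau)=1\qquad\text{for all }m,\text{ all }\tau\sqsupseteq\sigma,\text{ and all extensions }t'\text{ of }t.\]
Both properties pass to extensions, the second with the same $d$. The gap between $d$ and $c$ is what will let us apply Theorem~\ref{thm:rigid}.

\begin{prop}\label{prop:decide}
After adding countably many dense sets to the list, we have the following.
\begin{enumerate}
\item For each uniformly c.e.\ sequence $(D_m)$ of open sets, if $A$ meets every $D_m$, then some $p_n$ secures the sequence. Otherwise some $p_n$ avoids it.
\item $A$ is not high.
\end{enumerate}
\end{prop}
\begin{proof}
Given $p=(\sigma,B,c,C,t)$, put $d=(c+C)/2$, and consider the statement
\begin{equation}\label{eq:question}
V_{d,t'}(B\cup D_m\mid\tau)<1\quad\text{for some }m,\text{ some }\tau\sqsupseteq\sigma,\text{ and some extension }t'\text{ of }t.
\end{equation}
If it holds, then $(\tau,B\cup D_m,c,d,t')$ extends $p$ and avoids the sequence. If it fails, then $(\sigma,B,(d+C)/2,C,t)$ secures the sequence. By Lemma~\ref{lem:value}(4), any condition securing $(D_m)$ has, for each $m$, an extension with stem in $D_m$. For each c.e.\ $D$, we include the dense set of conditions that either have their stem in $D$ or have no extension with stem in $D$. Then $A$ meets every member of a secured sequence, while it misses some member of an avoided one. This proves (1).

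For (2), let $t=(r_j,\eta_j)_{j<k}$, and put $J=\0'\oplus r_0\oplus\dots\oplus r_{k-1}$. We claim that \eqref{eq:question} is $\Sigma^0_1(J)$, uniformly in an index for $(D_m)$. Call a rational profile $u=(q_j,\zeta_j)_{j<k'}$ \emph{suitable} if $k'\ge k$, it agrees with $t$ on the frozen columns of $t$, and $2\kappa(q_j,r_j)<\zeta_j$ on the live columns of $t$. The suitable profiles are c.e.\ in $J$. If $t'$ extends $t$, then $(t')^*$ is suitable and $\M(d,(t')^*)\subseteq\M(d,t')$. Conversely, given a suitable $u$, we can shrink the live tolerances of $t$ and append the remaining pairs of $u$. By Lemma~\ref{lem:moves}(3), this gives an extension $t'$ with $\M(d,t')\subseteq\M(d,u)$. So in \eqref{eq:question} we may quantify over suitable profiles instead of extensions. For rational profiles, the inequality in \eqref{eq:question} is $\Sigma^0_2$ by Lemma~\ref{lem:value}(5). The claim follows.

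Let $\Tot=\{e:\varphi_e\text{ is total}\}$. If $A$ were high, then $\Tot$ would be $\Sigma^0_2(A)$, so that
\begin{equation}\label{eq:tot}
\Tot=\{e:A\text{ misses }D_{e,m}\text{ for some }m\}
\end{equation}
for some uniformly c.e.\ array of open sets. Fix any such array and any condition $p$. Let $Q$ be the set of $e$ for which \eqref{eq:question} holds of $(D_{e,m})_m$. Both $Q$ and the complement of $\Tot$ are c.e.\ in $J$, whereas $\Tot\equiv_{\rm T}\0''\not\leT J$ by the assumption on $S$. Hence $Q\ne\Tot$. If $e\in Q\setminus\Tot$, extend $p$ to avoid $(D_{e,m})_m$. If $e\in\Tot\setminus Q$, extend $p$ to secure it. Either extension guarantees that \eqref{eq:tot} fails, so we include the dense set of such conditions for each array.
\end{proof}

Our list of dense sets is now complete. It remains to show that $A$ computes no other densities. Roughly, if a reweighting could bias single output bits of a functional, then successive reweightings would bias an entire computable sample. The estimates \eqref{eq:lock} rule this out.

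\begin{thm}\label{thm:exact}
$\Sp(A)=S$.
\end{thm}
\begin{proof}
Suppose that $G=\Gamma^A$ has intrinsic density $s\in(0,1)$. We must show that $s\in S$. Put $s_1=s$ and $s_0=1-s$. For $b\in\{0,1\}$, let $H^b_x$ be the open set of strings $\tau$ such that $\Gamma^\tau(x)$ halts with output $b$ within $|\tau|$ steps. Let $T_i=\bigcap_{x\le i}(H^0_x\cup H^1_x)$.

Since $A$ meets each $T_i$, some $p_{n_0}$ secures $(T_i)$, with a constant $d<c:=c_{n_0}$. Note that $c<C_k$ for all $k$. Let $\M_k=\M(c,t_k^*)$, which is a decidable class of moves.

\emph{Step 1: biased samples are forbidden.} For $N=\langle e,i\rangle$, let $F_N$ be the finite set coded by $\varphi_e(N)$, provided that this converges and the set has size $2^N$. This defines a sampling sequence that agrees infinitely often with each total sampling sequence. For rational $u\ge0$, let $D(b,u,m)$ be the c.e.\ open set of strings $\tau$ such that, for some $N\ge m$, the set $F_N$ is defined and $\tau\in H^b_x$ for more than $u2^N$ elements $x\in F_N$.

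As $G$ is not high, it has effective density $s$. So for each rational $u>s_b$, the set $A$ misses some $D(b,u,m)$. By Proposition~\ref{prop:decide}(1), some $D(b,u,m)$ is then contained in $B_k$ for all large $k$. Also, $D(b,1,m)$ is empty. We can therefore choose rationals $u^b_k\ge0$ and numbers $m^b_k$ with
\begin{equation}\label{eq:forbidden}
\lim_ku^b_k=s_b\qquad\text{and}\qquad D(b,u^b_k,m^b_k)\subseteq B_k\text{ for all }k.
\end{equation}

Fix $n>n_0$. We will find a move $\nu_n$ and an event $E_n$ for use in Theorem~\ref{thm:rigid}. Write $\M=\M(d,t_n)$, so that $\M\subseteq\M_k$ for every $k<n$.

\emph{Step 2: a measure that favors totality.} We define lengths $|\sigma_n|=\ell_0<\ell_1<\cdots$ and a probability measure $\mu$ on the sequences extending $\sigma_n$. A \emph{node} is a string of positive measure whose length is some $\ell_i$. Since $p_n$ secures $(T_i)$, subadditivity gives $V_\M(T_i\mid\xi)\ge1-V_\M(B_n\mid\xi)$ for all $\xi\sqsupseteq\sigma_n$. At each node $\xi$ of length $\ell_i$, choose a move in $\M$ that gives $T_i$ probability at least $1-V_\M(B_n\mid\xi)-2^{-i}$. Pad these moves to a common length $\ell_{i+1}>\ell_i$, and use them as the conditional distributions of $\mu$.

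If $X$ has distribution $\mu$, then $V_\M(B_n\mid X\upto\ell_i)$ is a non-negative supermartingale, with initial value $v<\frac12$ by \eqref{eq:lock}. So $X$ meets $T_i$ with probability at least $1-v-2^{-i}$. The $T_i$ decrease, and thus the event $T$ that $X$ meets them all has probability at least $1-v$. By the maximal inequality, the probability that some $X\upto\ell_i$ lies in $B_n$ is at most $v$. Hence
\[P=\{X\in T:X\upto\ell_i\notin B_n\text{ for all }i\}\]
has positive measure.

\emph{Step 3: bounding the effect of reweighting.} Fix $k<n$ and $b\in\{0,1\}$. For a node $\xi$, let $\mu_\xi$ be $\mu$ conditioned on $\xi$. Call a move $\nu'$ at $\xi$ \emph{permitted} if $\nu'\in\M_k$, its length is some $\ell_i$, and $\nu'(\tau)\le2\mu_\xi(\tau)$ for all $\tau$ of that length. Fix a non-principal ultrafilter $\U$, and put
\[\psi(\xi,x)=\sup\{\nu'(H^b_x):\nu'\text{ is permitted at }\xi\},\qquad\psi(\xi)=\lim_{x\to\U}\psi(\xi,x).\]
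A permitted move stays permitted when we follow it by steps of $\mu$. So finitely many permitted moves can be given a common length. Also, a step of $\mu$ composed with permitted moves is permitted. Consequently $\psi(X\upto\ell_i,x)$ is a supermartingale under $\mu$ for each $x$. The conditional expectations involved are finite sums, so $\psi_i=\psi(X\upto\ell_i)$ is a supermartingale too. Being bounded, it converges almost surely and in $L^1$ to some $\psi_\infty$. We claim that
\begin{equation}\label{eq:claim}
\E_{\mu_\xi}\psi_\infty\le u^b_k+2^{-k}\qquad\text{for every node }\xi\notin B_n.
\end{equation}

Write $w=u^b_k+2^{-k}$, and suppose instead that $\E_{\mu_\xi}\psi_\infty>w+\eps$ with $\eps>0$. Given $K\ge1$, choose $i_0$ with $\ell_{i_0}\ge|\xi|$ such that $\E_{\mu_\xi}|\psi_i-\psi_{i_0}|\le2^{-K}\eps$ for all $i\ge i_0$. We construct moves $\lambda_0,\dots,\lambda_K\in\M_k$ at $\xi$ and distinct numbers $x_0,\dots,x_{K-1}$. Each $\lambda_h$ will have length $\ell_i$ for some $i\ge i_0$, will be at most $2^h\mu_\xi$, and will induce the same distribution as $\mu_\xi$ at length $\ell_{i_0}$.

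Let $\lambda_0$ be the distribution of $X\upto\ell_{i_0}$ under $\mu_\xi$. Given $\lambda_h$ of length $\ell_i$, with $h<K$, we have
\[\E_{\lambda_h}\psi_i\ \ge\ \E_{\lambda_h}\psi_{i_0}-\eps\ =\ \E_{\mu_\xi}\psi_{i_0}-\eps\ \ge\ \E_{\mu_\xi}\psi_\infty-\eps\ >\ w.\]
So $\E_{\lambda_h}\psi(\cdot,x)>w$ for $\U$-most $x$. Choose such an $x_h$ that has not been used before. Composing $\lambda_h$ with nearly optimal permitted moves of a common length gives $\lambda_{h+1}$ with $\lambda_{h+1}(H^b_{x_h})>w$. Later compositions preserve this inequality.

Let $F=\{x_0,\dots,x_{K-1}\}$, and let $R_F(\tau)$ be the fraction of $x\in F$ with $\tau\in H^b_x$. Then $\E_{\lambda_K}R_F>w$ and $R_F\le1$, so $\lambda_K(R_F>u^b_k)>2^{-k}$.

We have shown that for each $N$ there are a set $F$ of size $2^N$ and a move $\lambda\in\M_k$ at $\xi$ with $\lambda(R_F>u^b_k)>2^{-k}$. This property of $(F,\lambda)$ is decidable, and mentions neither $\mu$ nor $\U$. Searching for such pairs therefore produces a total sampling sequence. It agrees with $(F_N)$ at some $N\ge m^b_k$. The corresponding move and \eqref{eq:forbidden} give $V_{\M_k}(B_k\mid\xi)>2^{-k}$. By \eqref{eq:lock}, this implies $\xi\in B_{k+1}\subseteq B_n$, a contradiction. Thus \eqref{eq:claim} holds.

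\emph{Step 4: choosing the move.} By martingale convergence, almost surely $\E(\psi_\infty\mid X\upto\ell_i)\to\psi_\infty$, and $\mu(T\mid X\upto\ell_i)$ tends to the indicator of $T$. Together with \eqref{eq:claim}, this shows that $\lim_i\psi_i\le u^b_k+2^{-k}$ almost everywhere on $P$. Only finitely many pairs $(k,b)$ are involved. So a long initial segment of a typical member of $P$ gives a node $\xi$ with $\mu_\xi(T)>1-2^{-n}$ at which $\psi(\xi)<u^b_k+2^{1-k}$ holds for every pair. Choose one $x$ such that $\psi(\xi,x)<u^b_k+2^{1-k}$ holds for every pair.

Let $\nu_n$ be the distribution of $X\upto\ell_i$ under $\mu_\xi$, where $i$ is so large that $\nu_n(H^0_x\cup H^1_x)>1-2^{-n}$. Then $\nu_n\in\M(d,t_n)$. Let $E_n$ be the event $H^1_x$. If $k<n$, $\nu'\in\M(c,t_{k+1})$, and $\nu'\le2\nu_n$, then $\nu'$ is permitted for $k$. Also $\nu'(H^0_x\cup H^1_x)\ge1-2^{1-n}$. Hence
\[1-u^0_k-2^{1-k}-2^{1-n}\ \le\ \nu'(E_n)\ \le\ u^1_k+2^{1-k}.\]
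As $u^1_k\to s$ and $u^0_k\to1-s$, the hypothesis of Theorem~\ref{thm:rigid} is satisfied. So $s\in\{r_j,1-r_j\}$ for a column $j$ whose tolerance tends to $0$. This column is live, and therefore $s\in S$. The reverse inclusion is Proposition~\ref{prop:contains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:random}, the spectrum of a high set consists of the reals in $[0,1]$ computable from its jump. By Friedberg's jump inversion theorem, every set of type (2) arises in this way. A non-empty spectrum of a non-high set is countable and symmetric, contains $0$ by Theorem~\ref{thm:astor}, and consists of reals computable from a jump that does not compute $\0''$. So it is of type (3), and not of type (2).

Theorem~\ref{thm:exact} realizes each $S$ of type (3) as $\Sp(A)$. If this $A$ computed a Schnorr random set, Proposition~\ref{prop:random} would give $0.A\in S$, contrary to Proposition~\ref{prop:contains}.
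\end{proof}

Recall that an infinite, co-infinite set is \emph{effectively bi-immune} if there is a computable $f$ such that $|W_e|\le f(e)$ whenever the $e$-th c.e.\ set $W_e$ is contained in the set or in its complement. We can now answer the questions about 1-random sets from \cite{A18} and \cite{BKK}.

\begin{cor}
There is a non-high, effectively bi-immune set $G$ of intrinsic density $\frac12$ such that $\Sp(G)=\{0,\frac12,1\}$ and $G$ computes no Schnorr random set. In particular, $G$ computes no 1-random set.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to $S=\{0,\frac12,1\}$, and let $G$ witness that $\frac12$ is in the resulting spectrum. Only effective bi-immunity needs checking. The first $2^e$ elements enumerated into $W_e$, when they exist, form a sampling sequence. By Proposition~\ref{prop:effective}, for all large $e$ with $|W_e|\ge2^e$, the set $W_e$ intersects both $G$ and its complement. Since $G$ and its complement are immune, a finite modification of $e\mapsto2^e$ serves as $f$.
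\end{proof}

The classification also determines every relation between two densities.

\begin{cor}
For $r,s\in[0,1]$, the following are equivalent:
\begin{enumerate}
\item every infinite, co-infinite set of intrinsic density $r$ computes an infinite, co-infinite set of intrinsic density $s$;
\item either $s\in\{0,1,r,1-r\}$, or $s\oplus\0''\leT r\oplus\0'$.
\end{enumerate}
\end{cor}
\begin{proof}
Let $G$ be infinite and co-infinite with intrinsic density $r$. Then $\Sp(G)$ contains $0$, $1$, $r$, and $1-r$, and $G'\geT r\oplus\0'$. With Proposition~\ref{prop:random}, this shows that (2) implies (1). For the converse, apply Theorem~\ref{thm:main} to $\{0,1,r,1-r\}$ if $\0''\not\leT r\oplus\0'$, and to $\{x\in[0,1]:x\leT r\oplus\0'\}$ otherwise.
\end{proof}

For example, as $r$ ranges over the rationals in $(0,\frac12]$, the classes of degrees in Corollary~\ref{cor:degrees} are pairwise incomparable under inclusion. So no single class of degrees answers Astor's question for all intermediate densities.

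Astor also proved Theorem~\ref{thm:astor} in a reverse-mathematical form. Our results concern single degrees, and they cannot carry over unchanged to that setting: if $G$ has intrinsic density $\frac12$ and $H$ has intrinsic density $\frac12$ relative to $G$, then $G\cap H$ has intrinsic density $\frac14$ \cite{JM}.

\begin{openQuestion}
Suppose that a Turing ideal contains a set of intrinsic density $\frac12$ relative to each of its members. Must it contain a set of intrinsic density $\frac13$?
\end{openQuestion}

\end{document}
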